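\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Maximal inequalities for convolution products]
{Maximal inequalities for convolution products with bounded angular ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 42B25, 37A30. Secondary: 47A35, 28A80.}
\keywords{Convolution products, bounded angular ratio, jump inequalities, pointwise ergodic theorems, self-affine measures}

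\begin{abstract}
Let $\mu_1,\mu_2,\dots$ be probability measures on an abelian group with uniformly bounded angular ratio. We prove that the ergodic averages with weights $\mu_1*\dots*\mu_k$ satisfy a maximal inequality and converge almost everywhere on $L^p$ for all $1<p<\infty$. This extends the theorem of Bellow, Jones and Rosenblatt from powers of one measure to arbitrary products, with no symmetry or moment assumption. The weak type $(p,p)$ constant is $O(1/(p-1))$, which is the optimal order. We also characterize the families of measures for which all such products converge. As an application, lacunary maximal operators of Bernoulli convolutions with any algebraic parameter, Pisot and Salem numbers included, are bounded on $L^p$ for $p>1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a second countable locally compact abelian group. A \emph{$G$-system} is a $\sigma$-finite measure space $(X,m)$ with a jointly measurable, measure preserving action of $G$. For a probability measure $\mu$ on $G$ and a character $\chi$, put
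$$
\tau_hf(x)=f(hx),\qquad T_\mu f=\int_G\tau_hf\,d\mu(h),\qquad \wh\mu(\chi)=\int_G\chi\,d\mu .
$$

The pointwise behaviour of the powers $T_\mu^kf$ for $f\in L^p$, $p>1$, is well understood. The self-adjoint case goes back to Stein \cite{St}. For $G=\Z$ and $\mu$ strictly aperiodic, Bellow, Jones and Rosenblatt \cite{BJR} proved the maximal inequality and almost everywhere convergence when $\mu$ has \emph{bounded angular ratio}, that is,
\begin{equation}\label{BAR}
|1-\wh\mu(\chi)|\le K\,(1-|\wh\mu(\chi)|)\qquad\text{for all }\chi\in\wh G .
\end{equation}
Losert \cite{Lo} showed that for such measures \eqref{BAR} is also necessary. Variational estimates were obtained by Jones and Reinhold \cite{JR}, and Le Merdy and Xu \cite{LX1,LX2} extended the theory to powers of positive analytic contractions. These proofs compare $T^k$ with the Ces\`aro means of the same operator $T$.

Much less is known when the measure changes from step to step. Given probability measures $\mu_1,\mu_2,\dots$ on $G$, write $T_k=T_{\mu_k}$ and
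$$
A_0=I,\qquad A_k=T_k\cdots T_1,\qquad Mf=\sup_{k\ge0}|A_kf| .
$$
There are now no Ces\`aro means to compare with. Rota's theorem \cite{Ro} applies when $\mu_k=\rho_k*\widetilde\rho_k$, where $\widetilde\rho_k$ is the reflection of a probability measure $\rho_k$, and by averaging it applies to mixtures of such measures. This forces $\wh\mu_k\ge0$. On $\Z$, Reinhold, Savvopoulou and Wedrychowicz \cite{RSW}, building on Bellow and Calder\'on \cite{BC}, treated centered measures whose variances are bounded on average and whose Fourier transforms obey a uniform Gaussian bound. Their result holds even in $L^1$, but it requires the products to spread like a Gaussian of variance comparable to $k$. More recently, Brokering Pinilla, Iosevich and Krause \cite{BIK} used L\'epingle's inequality to study the particular products given by integer Cantor sets.

The problem we consider is whether \eqref{BAR} alone, with one constant $K$ for all the $\mu_k$, is enough. To our knowledge this was open even for $G=\Z$ and $p=2$. We show that it is enough, and that the following weaker assumption already suffices.

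\begin{enumerate}
\item[\textbf{(H)}] There are $K\ge1$, an integer $L\ge0$ and Borel functions $b_k:\wh G\to\mathbb C$ such that, for every $k\ge1$,
$$
|1-\wh\mu_k-b_k+b_{k+1}|+|b_k|^2\le K\big(1-|\wh\mu_k\,\wh\mu_{k+1}\cdots\wh\mu_{k+L}|^2\big).
$$
\end{enumerate}
If every $\mu_k$ satisfies \eqref{BAR}, then (H) holds with $L=0$ and $b_k=0$. The functions $b_k$ allow each step to have a drift, provided that the drifts telescope.

For a sequence of numbers $(x_k)$ and $\lambda>0$, let $N_\lambda((x_k))$ be the supremum of all $J$ for which there are indices $s_1<t_1\le s_2<\dots\le s_J<t_J$ with $|x_{t_i}-x_{s_i}|\ge\lambda$ for every $i$. Our main estimate is the following.

\begin{ltheorem}\label{thmA}
Let $(\mu_k)$ satisfy \textup{(H)}. Then in every $G$-system, for $1<p\le2$ and $f\in L^p$,
\begin{equation}\label{weak}
m\{Mf>t\}\le \frac{C_{K,L}}{p-1}\,\frac{\|f\|_p^p}{t^p},\qquad t>0,
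\end{equation}
and
\begin{equation}\label{jump}
\sup_{\lambda>0}\big\|\lambda\,N_\lambda((A_kf))^{1/2}\big\|_p\le C_{K,L,p}\,\|f\|_p .
\end{equation}
In particular, $\|Mf\|_p\le C_{K,L,p}\|f\|_p$ for all $1<p\le\infty$.
\end{ltheorem}

The constants do not depend on the group, and the order $1/(p-1)$ in \eqref{weak} cannot be improved (Proposition \ref{sharp}).

The proof uses neither a martingale dilation nor Fourier decay. A deterministic inequality, in the spirit of the pathwise proof of Doob's inequality in \cite{ABPST}, bounds the number of jumps by a sum of increments multiplied by weights $z_k$. For a reverse martingale this sum would have mean zero. Here its mean is bounded by the Dirichlet energies of the $z_k$. The weight $z_k$ is a Lipschitz function of the later averages, and these commute with translations. Hence its energy is controlled by the very maximal operator we are estimating. Only the square root of the unknown constant appears, so it can be absorbed, as in the bootstrap of Nagel, Stein and Wainger \cite{NSW}.

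The size of the constant in \eqref{weak} yields an estimate close to $L^1$. Let
$$
\Psi(t)=t\,\log(e+t)\,\log\log\log(100+t).
$$

\begin{ltheorem}\label{thmB}
Let $(\mu_k)$ satisfy \textup{(H)}. Then in every $G$-system
\begin{equation}\label{orlicz}
m\{Mf>t\}\le C_{K,L}\int_X\Psi(|f|/t)\,dm,\qquad t>0 .
\end{equation}
The sequence $A_kf$ converges almost everywhere if $f\in L^p$ for some $1<p<\infty$, or if $\Psi(|f|)$ is integrable.
\end{ltheorem}

If each factor may use its own action, the angular ratio gives an exact criterion.

\begin{ltheorem}\label{thmC}
Let $\mathcal M$ be a family of probability measures on $G$. Consider all products $A_k=T_k\cdots T_1$ in which $T_k$ is the average of the $k$-th of a sequence of commuting measure preserving $G$-actions against some $\mu_k\in\mathcal M$. The following are equivalent.
\begin{enumerate}[(a)]
\item Condition \eqref{BAR} holds for all $\mu\in\mathcal M$ with one constant $K$.
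\item For all such products, $A_kf$ converges almost everywhere whenever $f\in L^p$ and $1<p<\infty$.
\item For all such products, $A_kf$ converges in $L^2$ whenever $f\in L^2$.
\end{enumerate}
\end{ltheorem}

Proposition \ref{sharp} shows that \eqref{orlicz} fails if $\Psi$ is replaced by $t\log^a(e+t)$ with $a<1$. We do not know whether the triple logarithm in $\Psi$ can be removed, or whether \eqref{jump} holds for $p>2$.

Section \ref{secprel} contains two elementary inequalities. Theorem \ref{thmA} is proved in Section \ref{secA}. Theorems \ref{thmB} and \ref{thmC} and the sharpness statement are proved in Section \ref{secBC}. Section \ref{secapp} gives applications to random walks, processes with independent increments and self-affine measures.

We write $U\lesssim V$ if $U\le CV$ with $C$ depending only on $K$ and $L$, unless another dependence is indicated.

\section{Preliminaries}\label{secprel}

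\subsection{Energy and dissipation}
The representation $\tau$ on $L^2(X)$ is unitary and strongly continuous. By the spectral theorem \cite[Chapter 4]{Fo}, each bounded Borel function $\varphi$ on $\wh G$ defines an operator $\varphi(\tau)$, and $T_\mu=\wh\mu(\tau)$. If $\sigma_g$ denotes the spectral measure of $g\in L^2$, then
\begin{equation}\label{spec}
\begin{gathered}
\|\varphi(\tau)g\|_2^2=\|\varphi(\tau)^*g\|_2^2=\int|\varphi|^2\,d\sigma_g,\\
|\langle\varphi(\tau)g,z\rangle|^2\le\int|\varphi|\,d\sigma_g\int|\varphi|\,d\sigma_z .
\end{gathered}
\end{equation}
For a probability measure $\nu$ on $G$ we define the energy
\begin{equation}\label{energy}
\begin{aligned}
\E_\nu(g)&=\|g\|_2^2-\|T_\nu g\|_2^2=\int(1-|\wh\nu|^2)\,d\sigma_g\\
&=\frac12\iint\|\tau_hg-\tau_{h'}g\|_2^2\,d\nu(h)\,d\nu(h').
\end{aligned}
\end{equation}
Throughout, $\psi(t)=t/(1+t)$ for $t\ge0$.

\begin{lemma}\label{diss}
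Let $1<p\le2$, and let $(\gamma,\Phi)$ be one of the pairs
$$
\Big(\psi(t),\ \frac{t^2}{1+t}\Big),\qquad\Big(t^{p/2},\ \frac{t^p}{p-1}\Big).
$$
Then for $0\le u\in L^p$ and every probability measure $\nu$ on $G$,
$$
\E_\nu(\gamma(u))\le\int_X\Phi(u)\,dm-\int_X\Phi(T_\nu u)\,dm .
$$
\end{lemma}

\begin{proof}
We claim that for $s,t\ge0$,
\begin{equation}\label{breg}
(\gamma(s)-\gamma(t))^2\le\Phi(s)-\Phi(t)-\Phi'(t)(s-t).
\end{equation}
For the first pair the two sides are $\frac{(s-t)^2}{(1+s)^2(1+t)^2}$ and $\frac{(s-t)^2}{(1+s)(1+t)^2}$. For the second pair we may take $t=1$, by homogeneity and continuity. Then \eqref{breg} reads $ps\le(2-p)s^p+2(p-1)s^{p/2}$, which is the weighted arithmetic-geometric mean inequality.

Take $s=u(hx)$ and $t=T_\nu u(x)$ in \eqref{breg}, and integrate against $d\nu(h)$. The linear term disappears, and the left side is at least the variance of $h\mapsto\gamma(u(hx))$. Thus
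$$
T_\nu(\gamma(u)^2)-(T_\nu\gamma(u))^2\le T_\nu\Phi(u)-\Phi(T_\nu u).
$$
All four terms are integrable, because $\gamma(t)^2\le\Phi(t)\le t^p/(p-1)$. Integrating over $X$ gives the lemma.
\end{proof}

\subsection{A pathwise bound for jumps}
Fix $\lambda>0$ and real numbers $x_0,\dots,x_N$, and put $d_k=x_{k-1}-x_k$. Define, backwards in $k$,
\begin{equation}\label{stop}
z_N=0,\qquad z_{k-1}=\text{the point of $[-\lambda,\lambda]$ nearest to $z_k+d_k$}.
\end{equation}
This is the stop operator of hysteresis theory, and its Lipschitz property below is classical \cite{KP}. Note that $z_k$ depends only on $x_k,\dots,x_N$, and that $|z_k-z_{k-1}|\le|d_k|$.

\begin{lemma}\label{path}
We have
\begin{equation}\label{pathjump}
2\lambda^2N_{3\lambda}((x_k))\le\sum_{k=1}^N(2z_kd_k+d_k^2).
\end{equation}
If $(z_k')$ is obtained in the same way from $(x_k')$, then
\begin{equation}\label{pathlip}
|z_k-z_k'|\le2\max_{k\le j\le N}|x_j-x_j'| .
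\end{equation}
\end{lemma}

\begin{proof}
Let $y_k=z_k+d_k-z_{k-1}$. If $y_k\ne0$, then $z_{k-1}=\lambda\operatorname{sgn}y_k$. Hence
$$
(z_k+d_k)^2\ge z_{k-1}^2+2\lambda|y_k| .
$$
Summing and using $z_N=0$, we find that $2\lambda\sum|y_k|$ is at most the right side of \eqref{pathjump}. For $s<t$ we have $x_s-x_t=z_s-z_t+\sum_{s<k\le t}y_k$. So each jump of size at least $3\lambda$ contributes at least $\lambda$ to $\sum|y_k|$, and \eqref{pathjump} follows.

Next, let $c_k=x_k-z_k$, and define $c_k'$ likewise. Then $c_N=x_N$, and $c_{k-1}$ is the median of the three numbers $x_{k-1}-\lambda$, $c_k$, $x_{k-1}+\lambda$. The median is $1$-Lipschitz for the maximum norm. By backward induction $|c_k-c_k'|\le\max_{j\ge k}|x_j-x_j'|$, which gives \eqref{pathlip}.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{secA}

By monotone convergence it is enough to consider $0\le k\le N$ and to obtain bounds independent of $N$. Since
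\begin{equation}\label{subadd}
N_\lambda((x_k+x_k'))\le N_{\lambda/2}((x_k))+N_{\lambda/2}((x_k')),
\end{equation}
we may also assume that $f\ge0$. Until Step 5 we fix $1<p\le5/4$.

For $0\le i\le j\le N$ let
$$
S_{i,j}=T_j\cdots T_{i+1}\quad(S_{i,i}=I),\qquad M_ig=\max_{i\le j\le N}S_{i,j}|g| .
$$
Let $W$ be the least constant such that
\begin{equation}\label{defW}
m\{M_ig>t\}\le Wt^{-p}\|g\|_p^p\qquad\text{for all }0\le i\le N,\ g\in L^p,\ t>0 .
\end{equation}
Clearly $W\le N+1$. Our first goal is to show that $W\lesssim1/(p-1)$. We use the notation
$$
F=\|f\|_p^p,\qquad u_k=A_kf,\qquad v_k=\psi(u_k),\qquad w_k=u_k^{p/2},
$$
$$
\nu_k=\mu_k*\dots*\mu_{k+L+1},\qquad\Q_k=\E_{\nu_k}.
$$

\medskip
\noindent\textbf{Step 1. The total energy.}
We have $T_{\nu_k}u_{k-1}=u_{k+L+1}$. Apply Lemma \ref{diss} and sum over $k$. The sums telescope, and $t^2/(1+t)\le t^p$, so
\begin{equation}\label{tot}
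\sum_{k=1}^N\Q_k(v_{k-1})\le(L+2)F,\qquad\sum_{k=1}^N\Q_k(w_{k-1})\le\frac{(L+2)F}{p-1}.
\end{equation}
Put $a_k=v_k-T_kv_{k-1}$. With $\Phi(t)=t^2/(1+t)=t-\psi(t)$, we have $a_k=T_k\Phi(u_{k-1})-\Phi(u_k)$. Thus $a_k\ge0$ by Jensen's inequality, $a_k\le v_k\le1$, and the integrals of the $a_k$ telescope. Therefore
\begin{equation}\label{source}
\sum_{k=1}^N\|a_k\|_2^2\le\sum_{k=1}^N\|a_k\|_1\le F .
\end{equation}
We also have $\|v_0\|_2^2\le F$.

\medskip
\noindent\textbf{Step 2. Stability of the truncated averages.}
We claim that for nonnegative $u,u'\in L^p$ and $0\le i\le N$,
\begin{equation}\label{stab}
\Big\|\max_{i\le j\le N}|\psi(S_{i,j}u)-\psi(S_{i,j}u')|\Big\|_2^2\le48\,W\,\|u^{p/2}-(u')^{p/2}\|_2^2 .
\end{equation}
Replacing $u,u'$ by their maximum and minimum does not decrease the left side and does not change the right side. So we may write $u'=(1-\varepsilon)u$ with a measurable function $0\le\varepsilon\le1$. For $0<s<1$ set
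$$
\kappa(s)=\min\big\{1,\ M_i(u\one_{\{\varepsilon>s\}})\big\}.
$$
For $S=S_{i,j}$ we have, almost everywhere,
$$
0\le\psi(Su)-\psi(Su')\le\frac{S(\varepsilon u)}{1+Su}
=\int_0^1\frac{S(u\one_{\{\varepsilon>s\}})}{1+Su}\,ds\le\int_0^1\kappa(s)\,ds .
$$
Let $J=\int_0^1s\,\kappa(s)^{3/2}\,ds$. Using $\kappa\le1$ on $(0,r)$ and H\"older's inequality on $(r,1)$, we get $\int_0^1\kappa\le r+J^{2/3}r^{-1/3}$ for every $r>0$. Optimizing in $r$ gives $(\int_0^1\kappa)^2\le4J$.

By \eqref{defW} and $p\le5/4$,
$$
\int_X\kappa(s)^{3/2}\,dm\le\frac32\,W\int_0^1t^{1/2-p}\,dt\int_{\{\varepsilon>s\}}u^p\,dm
\le6W\int_{\{\varepsilon>s\}}u^p\,dm .
$$
Hence the left side of \eqref{stab} is at most $12W\int\varepsilon^2u^p\,dm$. Finally, $1-(1-\varepsilon)^{p/2}\ge\varepsilon/2$, and \eqref{stab} follows.

\medskip
\noindent\textbf{Step 3. The weights and their energy.}
Fix $\lambda>0$. Apply \eqref{stop} at each point of $X$ to the sequence $v_0,\dots,v_N$. This gives functions $z_k$ and $d_k=v_{k-1}-v_k$. By \eqref{pathlip} with $x_j'=0$, we have $|z_k|\le2\max_jv_j\le2$. By \eqref{stab} with $u'=0$, we have $\|z_0\|_2^2\le192\,WF$.

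Since $G$ is abelian, $\tau_hv_j=\psi(S_{k-1,j}\tau_hu_{k-1})$ for $j\ge k\ge1$, and $\tau_hz_k$ is obtained from these functions by \eqref{stop}. Thus \eqref{pathlip} and \eqref{stab} give
$$
\|\tau_hz_k-\tau_{h'}z_k\|_2^2\le192\,W\,\|\tau_hw_{k-1}-\tau_{h'}w_{k-1}\|_2^2,\qquad h,h'\in G .
$$
By \eqref{energy}, it follows that $\Q_k(z_k)\le192\,W\Q_k(w_{k-1})$. Together with \eqref{tot}, this yields
\begin{equation}\label{Z}
Z:=\|z_0\|_2^2+\sum_{k=1}^N\Q_k(z_k)\lesssim\frac{WF}{p-1}.
\end{equation}

\medskip
\noindent\textbf{Step 4. Summation and absorption.}
Let $r_k=1-\wh\mu_k-b_k+b_{k+1}$, $R_k=r_k(\tau)$ and $B_k=b_k(\tau)$. By (H), each of $|r_k|$, $|b_k|^2$ and $|b_{k+1}|^2$ is at most $K(1-|\wh\nu_k|^2)$. Consequently $|1-\wh\mu_k|^2\lesssim1-|\wh\nu_k|^2$. We have
$$
d_k=(I-T_k)v_{k-1}-a_k=R_kv_{k-1}+(B_k-B_{k+1})v_{k-1}-a_k .
$$
The first expression, with \eqref{spec}, \eqref{tot} and \eqref{source}, gives
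\begin{equation}\label{d}
\sum_{k=1}^N\|d_k\|_2^2\lesssim F .
\end{equation}

We now pair the three terms of the second expression with $z_k$. Since $|z_k|\le2$, we have $\sum_k|\langle a_k,z_k\rangle|\le2F$. By \eqref{spec} and \eqref{tot},
$$
\sum_{k=1}^N|\langle R_kv_{k-1},z_k\rangle|\le K\sum_{k=1}^N\Q_k(v_{k-1})^{1/2}\Q_k(z_k)^{1/2}\lesssim(FZ)^{1/2}.
$$
For the remaining term we sum by parts, using $z_N=0$:
\begin{multline*}
\sum_{k=1}^N\langle(B_k-B_{k+1})v_{k-1},z_k\rangle\\
=\langle B_1v_0,z_0\rangle+\sum_{k=1}^N\langle B_kv_{k-1},z_k-z_{k-1}\rangle-\sum_{k=1}^N\langle d_k,B_{k+1}^*z_k\rangle .
\end{multline*}
Here $\|B_kv_{k-1}\|_2^2\le K\Q_k(v_{k-1})$, $\|B_{k+1}^*z_k\|_2^2\le K\Q_k(z_k)$ and $|z_k-z_{k-1}|\le|d_k|$. By \eqref{tot} and \eqref{d}, the right side is $O(F+(FZ)^{1/2})$. Integrating \eqref{pathjump} over $X$, we obtain
\begin{equation}\label{mainZ}
\lambda^2\int_XN_{3\lambda}((v_k))\,dm\lesssim F+(FZ)^{1/2}.
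\end{equation}
In view of \eqref{Z}, for every $\lambda>0$,
\begin{equation}\label{main}
\lambda^2\int_XN_\lambda((v_k))\,dm\lesssim\Big(1+\sqrt{\frac W{p-1}}\,\Big)F .
\end{equation}

At a point where $M_0f>1$ and $f\le1/3$, we have $v_0\le1/4$ and $v_k>1/2$ for some $k$. Thus $N_{1/4}((v_k))\ge1$ there, and
$$
m\{M_0f>1\}\le3^pF+\int_XN_{1/4}((v_k))\,dm\lesssim\Big(1+\sqrt{\frac W{p-1}}\,\Big)F .
$$
The shifted sequence $(\mu_{i+k})_{k\ge1}$ satisfies (H) with the same constants, and the argument for it involves only $M_i,\dots,M_N$. So the same estimate holds for each $M_i$. By homogeneity, $W\lesssim1+\sqrt{W/(p-1)}$. Since $W$ is finite,
\begin{equation}\label{W}
W\lesssim\frac1{p-1}.
\end{equation}

\medskip
\noindent\textbf{Step 5. The remaining exponents and the jump inequality.}
We have proved \eqref{weak} for $p\le5/4$. For $5/4<p\le2$ it follows from the case $p=5/4$ and the inclusion
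$$
\{Mf>t\}\subset\{M(f\one_{\{f>t/2\}})>t/2\}.
$$
Interpolation with $L^\infty$ shows that $M$, and likewise every $M_i$, is bounded on $L^p$ for all $p>1$, with a bound depending only on $K$, $L$ and $p$.

Next we prove \eqref{jump} for $p=2$. Repeat Steps 3 and 4 with $v_k$ replaced by $u_k$ and with $F=\|f\|_2^2$. Now $a_k=0$, so the bound $|z_k|\le2$ is not needed. Lemma \ref{diss} with $p=2$ gives $\sum_k\Q_k(u_{k-1})\lesssim F$. By \eqref{pathlip},
$$
|z_0|\le2M_0f,\qquad|\tau_hz_k-\tau_{h'}z_k|\le2M_{k-1}(\tau_hu_{k-1}-\tau_{h'}u_{k-1}).
$$
The $L^2$ bound for the $M_i$ now gives $Z\lesssim F$, and \eqref{mainZ} becomes \eqref{jump} for $p=2$.

Finally, let $1<p\le5/4$ and return to $v_k=\psi(u_k)$. Since $\psi'\ge1/4$ on $[0,1]$, we have $N_\lambda((u_k))\le N_{\lambda/4}((v_k))$ wherever $M_0f\le1$. By \eqref{main} and \eqref{W},
$$
m\{\lambda N_\lambda((u_k))^{1/2}>1\}\le m\{M_0f>1\}+\lambda^2\int_XN_{\lambda/4}((v_k))\,dm\lesssim\frac{\|f\|_p^p}{p-1}.
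$$
Replacing $(f,\lambda)$ by $(f/t,\lambda/t)$ gives the weak type $(p,p)$ form of \eqref{jump}, uniformly in $\lambda$. Because of \eqref{subadd}, the proof of the Marcinkiewicz interpolation theorem applies to these bounds and the $L^2$ bound. This gives \eqref{jump} for all $1<p<2$ and completes the proof. \qed

\section{Proof of Theorem \ref{thmB} and Theorem \ref{thmC}}\label{secBC}

\begin{proof}[Proof of Theorem \ref{thmB}]
We use a standard extrapolation argument, as in \cite{SW,An}. Let $f\ge0$. For $j\ge1$ put
$$
f_j=f\one_{\{2^{2^j}<f\le2^{2^{j+1}}\}},\qquad p_j=1+2^{-j}.
$$
Then $f\le4+\sum_jf_j$ and $f_j^{p_j}\le4f_j$. For $j^{-2}\le t\le1$ we have $t^{-p_j}\lesssim t^{-1}$, so \eqref{weak} gives $m\{Mf_j>t\}\lesssim2^jt^{-1}\|f_j\|_1$. Hence the function $g_j=(\min\{Mf_j,1\}-j^{-2})_+$ satisfies
$$
\|g_j\|_1=\int_{j^{-2}}^1m\{Mf_j>t\}\,dt\lesssim2^j\log(j+1)\,\|f_j\|_1 .
$$
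Outside $\bigcup_j\{Mf_j>1\}$ we have $Mf\le6+\sum_jg_j$. Therefore
$$
m\{Mf>7\}\lesssim\sum_{j\ge1}2^j\log(j+1)\,\|f_j\|_1\lesssim\int_X\Psi(f)\,dm .
$$
Since $\Psi(7s)\lesssim\Psi(s)$, this proves \eqref{orlicz}.

If $f\in L^2$, then by \eqref{jump} almost every point has finitely many $\lambda$-jumps for every rational $\lambda>0$. So $A_kf$ converges almost everywhere. In the other cases, $f_R=f\one_{\{1/R\le|f|\le R\}}$ belongs to $L^2$, and thus
$$
\limsup_{k,l\to\infty}|A_kf-A_lf|\le2M(f-f_R)\quad\text{a.e.}
$$
By Theorem \ref{thmA} or \eqref{orlicz}, the right side tends to $0$ in measure as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Assume (a). The first $N$ actions form an action of $G^N$. Place $\mu_k$ on the $k$-th factor for $k\le N$, and use $\delta_0$ for $k>N$. These measures satisfy \eqref{BAR} with the same $K$. So the inequalities of Theorem \ref{thmA} hold for $(A_k)_{k\le N}$ uniformly in $N$, and hence for the whole sequence. The last paragraph of the preceding proof gives (b), and dominated convergence gives (c).

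Assume that (a) fails. For each $l\ge1$ choose $\rho_l\in\mathcal M$ and $\chi_l\in\wh G$ such that $\wh\rho_l(\chi_l)=s_le^{i\phi_l}$, with $s_l\ge0$ and $|\phi_l|\le\pi$, satisfies
$$
|1-s_le^{i\phi_l}|>(1+2^l\pi)(1-s_l).
$$
The left side is at most $1-s_l+|\phi_l|$, so $|\phi_l|>2^l\pi(1-s_l)$. Put $n_l=\lceil1/|\phi_l|\rceil$ and $\zeta_l=\wh\rho_l(\chi_l)^{n_l}$. Then
$$
1\le n_l|\phi_l|\le\pi,\qquad|\zeta_l|\ge1-n_l(1-s_l)\ge1-2^{-l}.
$$
Thus the products $\zeta_1\cdots\zeta_l$ stay away from $0$, while the $\zeta_l$ stay away from $1$. So these products diverge.

Let $X$ be the unit circle and $f(x)=x$. In the $l$-th block of $n_l$ consecutive steps, use the measure $\rho_l$ and the action $hx=\chi_l(h)x$. These actions commute. At the end of the $l$-th block, $A_kf=\zeta_1\cdots\zeta_l\,f$. Hence both (b) and (c) fail.
\end{proof}

We close this section by showing that the behaviour near $L^1$ cannot be much improved. The recursion below follows the scheme of Ornstein \cite{Or} and Tao \cite{Ta}.

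\begin{prop}\label{sharp}
For every $n\ge0$ there are a finite abelian group $G_n$, acting on itself with normalized counting measure, a finite sequence of probability measures on $G_n$ satisfying \eqref{BAR} with $K=3$, and a function $f_n$ such that
$$
0\le f_n\le3^n,\qquad\int f_n\le\frac7{n+7},\qquad Mf_n\ge1\ \text{everywhere}.
$$
Consequently the order $1/(p-1)$ in \eqref{weak} is optimal, and \eqref{orlicz} fails with $t\log^a(e+t)$ in place of $\Psi(t)$ if $0\le a<1$.
\end{prop}

\begin{proof}
Let $\rho$ be the uniform measure on $\{0,1,3\}\subset\Z/7\Z$. At nontrivial characters $|\wh\rho|=\sqrt2/3<1/2$, so $\rho$ satisfies \eqref{BAR} with $K=3$. So does the Haar measure of any subgroup. Let $Q=\{0,4,6\}$ and let $P$ be its complement. Direct inspection gives $T_\rho(3\one_{\{0\}})=\one_Q$, and $T_\rho\one_P\ge1/3$ on $Q$.

Start with the trivial group, the empty sequence and $f_0=1$. Given stage $n$, put $\alpha_n=\int f_n$, $G_{n+1}=G_n\times\Z/7\Z\times G_n$ and
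$$
f_{n+1}(x,y,x')=f_n(x)\one_P(y)+(1-\alpha_n/3)\,3\one_{\{0\}}(y)f_n(x').
$$
Apply in order the old sequence in $x$, the Haar measure in $x$, the measure $\rho$ in $y$, and the old sequence in $x'$. If $y\in P$, an average at least $1$ occurs in the first part. If $y\in Q$, then some average in the last part is at least $\alpha_n/3+(1-\alpha_n/3)=1$. Moreover, $f_{n+1}\le3^{n+1}$ and $\alpha_{n+1}=\alpha_n(1-\alpha_n/7)$. Hence $1/\alpha_{n+1}\ge1/\alpha_n+1/7$, which completes the induction.

For $1<p\le2$ and $n=\lceil1/(p-1)\rceil$ we get $\|f_n\|_p^p\le3^{n(p-1)}\alpha_n\le63(p-1)$. Also $\int f_n\log^a(e+f_n)=O(n^{a-1})$. Both consequences follow.
\end{proof}

\section{Applications to random walks and singular measures}\label{secapp}

\subsection{Random walks with arbitrary step sizes}
The following result puts no restriction on the sizes of the steps, so the distribution of the walk need not resemble a Gaussian.

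\begin{theorem}
Let $c,V>0$, and let $\xi_1,\xi_2,\dots$ be independent integer valued random variables. Suppose that the law $\mu$ of each $\xi_k$ has one of the following properties.
\begin{enumerate}[(a)]
\item It has mean zero and variance at most $V$, and $\sum_j\min\{\mu(j),\mu(j+1)\}\ge c$.
\item It is symmetric and $\mu(0)\ge c$.
\end{enumerate}
Let $U$ be an invertible measure preserving transformation and let $n_1,n_2,\dots$ be any integers. Then $\mathbb E\,f(U^{n_1\xi_1+\dots+n_k\xi_k}x)$ converges almost everywhere for all $f\in L^p$, $1<p<\infty$.
\end{theorem}

\begin{proof}
Write $\wh\mu(\theta)=\sum_j\mu(j)e^{ij\theta}$ with $|\theta|\le\pi$. In case (a), $|1-\wh\mu(\theta)|\le V\theta^2/2$. Also $\mu\ge\frac12\sum_j\min\{\mu(j),\mu(j+1)\}(\delta_j+\delta_{j+1})$, so
$$
1-|\wh\mu(\theta)|\ge c\,(1-\cos(\theta/2))\ge c\,\theta^2/\pi^2 .
$$
In case (b), $\wh\mu$ is real and $1+\wh\mu\ge2c$, so $1-\wh\mu\le c^{-1}(1-|\wh\mu|)$. Now apply Theorem \ref{thmC} to the commuting transformations $U^{n_k}$.
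\end{proof}

\subsection{Processes with independent increments}
The next bound applies to parabolic equations with a nonsymmetric L\'evy generator that depends on time in an arbitrary measurable way, under a uniform sector condition.

\begin{theorem}
Let $(Y_t)_{t\ge0}$ be a stochastically continuous process in $\R^n$ with independent increments and $Y_0=0$. Suppose that for $s<t$ and $\xi\in\R^n$,
$$
\mathbb E\,e^{i\xi\cdot(Y_t-Y_s)}=e^{-\omega_{s,t}(\xi)},\qquad|\omega_{s,t}(\xi)|\le K\operatorname{Re}\omega_{s,t}(\xi).
$$
Then for $p>1$ and $f\in C_c(\R^n)$,
$$
\Big\|\sup_{t\ge0}|\mathbb E\,f(\cdot+Y_t)|\Big\|_p\le C_{K,p}\|f\|_p,
$$
with a constant independent of $n$.
\end{theorem}

\begin{proof}
If $|\omega|\le K\operatorname{Re}\omega$, then
$$
|1-e^{-\omega}|\le|\omega|\int_0^1e^{-r\operatorname{Re}\omega}\,dr\le K(1-|e^{-\omega}|).
$$
So every increment satisfies \eqref{BAR}. Theorem \ref{thmA} gives the bound for each finite set of times, and continuity in $t$ finishes the proof.
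\end{proof}

\subsection{Lacunary maximal operators of self-affine measures}
Let $\Lambda$ be a real $n\times n$ matrix whose eigenvalues all have modulus greater than $1$. Let $\xi_1,\xi_2,\dots$ be independent with a common finitely supported law $\rho$ on $\R^n$, and let $\nu$ be the law of $\sum_{j\ge1}\Lambda^{-j}\xi_j$. No separation condition is imposed. Put
$$
D_kf(x)=\int f(x+\Lambda^ky)\,d\nu(y),\qquad k\in\Z .
$$
The usual approach to such lacunary averages \cite{DR} requires decay of $\wh\nu$. This can fail completely. For instance, if $n=1$, $\rho=\frac12(\delta_0+\delta_1)$ and $\Lambda$ is a non-integer Pisot number, then $\wh\nu$ does not tend to zero \cite{Er}.

\begin{theorem}\label{selfaff}
Assume one of the following.
\begin{enumerate}[(a)]
\item $\rho$ satisfies \eqref{BAR}.
\item $\rho(\{0\})>0$ and the eigenvalues of $\Lambda$ are algebraic numbers.
\end{enumerate}
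Then $f\mapsto\sup_{k\in\Z}|D_kf|$ is bounded on $L^p(\R^n)$ for $1<p<\infty$, and $D_kf\to f$ almost everywhere as $k\to-\infty$ for every $f\in L^p(\R^n)$.
\end{theorem}

\begin{proof}
In this proof constants may depend on $\rho$ and $\Lambda$. Fix $l\in\Z$, and let $\mu_k$ be the law of $\Lambda^{l+k-1}\xi_1$. Then $D_{l+k}f=A_kD_lf$ for $k\ge0$. We show that (H) holds with constants independent of $l$. The maximal inequality then follows from Theorem \ref{thmA} on letting $l\to-\infty$, and convergence follows from the density of $C_c(\R^n)$.

In case (a), condition \eqref{BAR} passes to linear images of $\rho$, and we are done.

In case (b), let $P\in\Z[z]$ be the $n$-th power of the product of the minimal polynomials over $\Z$ of the eigenvalues of $\Lambda$. Then $P(\Lambda)=0$ and $P(1)\ne0$. Put $L=\deg P$, and write $P(z)-P(1)=(z-1)R(z)$. Fix a frequency $\eta\in\R^n$. For $d\in\operatorname{supp}\rho$, let $\theta^d_k\in[-\frac12,\frac12)$ be congruent to $\eta\cdot\Lambda^{l+k-1}d$ modulo $1$. Then $\wh\mu_k=\sum_d\rho(d)e^{2\pi i\theta_k^d}$, so
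\begin{equation}\label{taylor}
1-\wh\mu_k=-2\pi i\sum_d\rho(d)\theta^d_k+O\Big(\sum_d(\theta^d_k)^2\Big).
\end{equation}
Since $\rho(0)>0$ and $\theta^0_k=0$,
$$
1-|\wh\mu_k|^2=\sum_{d,d'}\rho(d)\rho(d')\big(1-\cos2\pi(\theta_k^d-\theta_k^{d'})\big)\gtrsim\sum_d(\theta_k^d)^2 .
$$
It follows that
\begin{equation}\label{theta}
\Theta_k:=\sum_{j=k}^{k+L}\sum_d(\theta^d_j)^2\lesssim1-|\wh\mu_k\cdots\wh\mu_{k+L}|^2 .
\end{equation}

Let $S$ be the shift $(S\theta)_k=\theta_{k+1}$, and put $e^d=P(S)\theta^d$ and $g^d=R(S)\theta^d$. Then
\begin{equation}\label{cob}
P(1)\,\theta^d_k=e^d_k+g^d_k-g^d_{k+1}.
\end{equation}
Because $P(\Lambda)=0$, each $e^d_k$ is an integer. Hence $|e^d_k|\le(e^d_k)^2\lesssim\Theta_k$. We also have $(g^d_k)^2\lesssim\Theta_k$. By \eqref{taylor}, \eqref{theta} and \eqref{cob}, condition (H) holds with
$$
b_k=-\frac{2\pi i}{P(1)}\sum_d\rho(d)\,g^d_k .
$$
This completes the proof.
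\end{proof}

\begin{remark}
For $n=1$ and integer $\Lambda$, the measures in Theorem \ref{selfaff} include the continuous counterparts of the Cantor sets in \cite{BIK}. Case (b) also covers the Bernoulli convolution with digits $\{0,1\}$ for every Pisot or Salem parameter. Our argument does not cover these digits for a general transcendental parameter.
\end{remark}

\end{document}
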